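# Derivations of uniform Roe algebras are inner: a proof by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorentz and Willett proved that every derivation of the uniform Roe algebra of a bounded geometry metric space is inner. We give a half-page proof from the Hahn–Banach and dominated convergence theorems. It needs no uniform approximation lemma and works for every metric space. In a separate section we show that, for bounded geometry spaces, the higher bounded Hochschild cohomology groups also vanish. This answers a question of Lorentz and Willett.

## 1. Introduction

Let $X$ be a nonempty metric space. Let $\mathcal B$ be the algebra of bounded operators on $\ell^2(X)$, viewed as matrices $a=(a_{xy})$. Let $V_n\subseteq\mathcal B$ be the subspace of operators of *propagation at most $n$*, meaning that $a_{xy}=0$ whenever $\operatorname{dist}(x,y)>n$. The *uniform Roe algebra* is the norm closure
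$$A=C_u^*(X)=\overline{V_0\cup V_1\cup V_2\cup\cdots}.$$
It contains the diagonal operators $V_0=\ell^\infty(X)$. It also contains all finitely supported matrices, and hence all compact operators. The space $X$ has *bounded geometry* if, for each $r$, its balls of radius $r$ have uniformly bounded finite cardinality.

A *derivation* of $A$ is a linear map $\delta:A\to A$ with $\delta(ab)=\delta(a)b+a\delta(b)$.

**Theorem 1.** *Let $X$ be any metric space and $\delta$ a bounded derivation of $A=C_u^*(X)$. Then there is $d\in A$, with $\|d\|\le\|\delta\|$, such that $\delta(a)=ad-da$ for all $a\in A$.*

Boundedness is automatic, by Sakai's theorem [11] or by the remark at the end of Section 2.

### Previous results

For bounded geometry spaces, innerness is the main theorem of Lorentz and Willett [8]. Their proof, the simplest I know in the literature, has three parts.

1. Kadison's theorem [5] gives $d\in\mathcal B$ implementing $\delta$.
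2. A lemma of Braga and Farah [1, Lemma 4.9] shows that the operators $d-u^*du$, for unitaries $u\in\ell^\infty(X)$, can be approximated from $V_n$ *uniformly in $u$*.
3. The approximants are averaged using an operator-valued invariant mean on the discrete unitary group of $\ell^\infty(X)$, whose properties are developed in four lemmas.

The main difficulty lies in part 2, a Baire category argument with several preparatory lemmas. The later extensions by Lorentz [7] and Manuilov [9] also use the Braga–Farah lemma and an invariant mean.

Lorentz and Willett asked whether the higher Hochschild cohomology groups $H^k(A,A)$ vanish as well. Lorentz [7] proved this under the hypothesis that every class has a weakly continuous representative.

### What is new

The new observation is that **uniformity in $u$ is unnecessary**. An invariant mean is only finitely additive, so it need not respect pointwise limits. If we average over independent random signs instead, the measure is countably additive and pointwise approximation suffices. Pointwise approximation is just the definition of $A$.

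Part 2 therefore disappears: we neither cite nor reprove it. Part 3 reduces to the fact that distinct random signs are orthogonal. Bounded geometry is never used.

Section 2 is the entire proof. Section 3 is a supplement, not needed for Theorem 1, which removes the hypothesis from Lorentz's result.

The individual tools are classical. Step 1 below is the standard rank-one argument; see Chernoff [2]. Haar averaging has been used for Roe algebras in [6], for example. Weak\* duality is used to estimate the distance to finite propagation operators in [4].

## 2. Proof of Theorem 1

Put $\rho_n(a)=\inf_{v\in V_n}\|a-v\|$, so that $a\in A$ if and only if $\rho_n(a)\to0$.

Recall that $\mathcal B$ is the dual of the space of *normal* functionals $\omega=\operatorname{Tr}(t\,\cdot)$, with $t$ of trace class. Let $S_n$ be the set of normal functionals of norm at most $1$ that vanish on $V_n$. The subspace $V_n$ is weak\* closed, being defined by the vanishing of matrix entries. So the Hahn–Banach theorem gives
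$$\rho_n(a)=\sup_{\omega\in S_n}|\omega(a)|\qquad(a\in\mathcal B).\tag{1}$$

**Step 1: define $d$.** Fix a unit vector $e\in\ell^2(X)$. For $\xi\in\ell^2(X)$, let $\theta_\xi=\langle\,\cdot\,,e\rangle\xi\in A$, and set
$$d\xi=-\delta(\theta_\xi)e.$$
Then $d$ is linear and $\|d\|\le\|\delta\|$. Applying $\delta$ to $\theta_{a\xi}=a\theta_\xi$ and evaluating at $e$ gives $-da\xi=\delta(a)\xi-ad\xi$. Thus $\delta(a)=ad-da$ for all $a\in A$. It remains to show that $d\in A$.

**Step 2: average over signs.** Regard each element $u$ of the compact group $G=\{\pm1\}^X$ as a diagonal unitary in $A$. Let $\mathbb E$ denote integration over $u\in G$ against Haar probability measure. Let $d_0\in V_0$ be the diagonal part of $d$. For every normal $\omega$,
$$u\mapsto\omega(udu)\ \text{ is continuous, and }\ \mathbb E\,\omega(udu)=\omega(d_0).\tag{2}$$
For $\omega(a)=a_{xy}$, this is immediate from $(udu)_{xy}=u_xu_yd_{xy}$. These functionals span a norm dense subspace of the normal functionals, so the general case follows by uniform convergence on $G$.

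**Step 3: let $n\to\infty$.** Put
$$f_n(u)=\rho_n(d-udu),\qquad\text{so that }\ 0\le f_n\le2\|d\|.$$
By (1) and (2), $f_n$ is a supremum of continuous functions. It is therefore lower semicontinuous, and in particular Borel. Since $d-udu=u\delta(u)\in A$, we have $f_n(u)\to0$ for each $u$.

If $\omega\in S_n$, then $\omega(d_0)=0$, so (2) and (1) give
$$|\omega(d)|=|\mathbb E\,\omega(d-udu)|\le\mathbb E f_n.$$
Taking the supremum over $\omega\in S_n$ and applying dominated convergence, we obtain
$$\rho_n(d)\le\mathbb Ef_n\longrightarrow0.$$
Hence $d\in A$. ∎

**Remark (automatic boundedness).** The identity $\delta(a)\xi=ad\xi-da\xi$ in Step 1 is purely algebraic. For $a=\theta_\eta^*$ it reads
$$\langle d\xi,\eta\rangle e=\delta(\theta_\eta^*)\xi+\langle\xi,\eta\rangle de.$$
So $d$ maps the unit ball to a weakly bounded set, and is bounded by the uniform boundedness principle. Thus every derivation of $A$ is bounded.

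## 3. Supplement: higher Hochschild cohomology

Let $C^m$ be the space of bounded $m$-linear maps $A^m\to\mathcal B$, with $C^0=\mathcal B$. The Hochschild coboundary is
$$\begin{aligned}(\partial\psi)(a_1,\dots,a_{m+1})={}&a_1\psi(a_2,\dots,a_{m+1})+\sum_{j=1}^m(-1)^j\psi(a_1,\dots,a_ja_{j+1},\dots,a_{m+1})\\&+(-1)^{m+1}\psi(a_1,\dots,a_m)a_{m+1}.\end{aligned}$$
The bounded Hochschild cohomology $H^*(A,A)$ is the cohomology of the subcomplex of $A$-valued maps.

**Theorem 2.** *Suppose that every ball in $X$ is finite, as is the case if $X$ has bounded geometry. Then $H^k(A,A)=0$ for all $k\ge1$.*

We follow the standard reduction of cocycles [12]. The issue is to keep the averaged cochains $A$-valued. They need not depend weak\* continuously on the signs, so we replace dominated convergence by the following classical result. Here $X$ is countable, and $p_x\in\ell^\infty(X)$ is the indicator function of $x$.

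**Phillips' lemma** ([10]; see also [3, Chapter VII]). *If $\mu_n\in\ell^\infty(X)^*$ and $\mu_n(f)\to0$ for every $f\in\ell^\infty(X)$, then $\sum_x|\mu_n(p_x)|\to0$. In particular, $\mu_n(u_n)\to0$ for any finitely supported functions $u_n$ with $\|u_n\|_\infty\le1$.*

**Lemma 3.** *Let $\beta:\ell^\infty(X)\times\ell^\infty(X)\to\mathcal B$ be bounded and bilinear. Then $c=\sum_x\beta(p_x,p_x)$ converges in the weak\* topology, and $\|c\|\le\|\beta\|$. If $\beta$ is $A$-valued, then $c\in A$.*

*Proof.* For finite $F\subseteq X$ and $\lambda\in\ell^\infty(X)$, orthogonality of signs gives
$$\sum_{x\in F}\lambda_x\beta(p_x,p_x)=2^{-|F|}\sum_{u\in\{\pm1\}^F}\beta(\lambda u,u),\tag{3}$$
where $u$ is extended by zero outside $F$. Choosing suitable $\lambda_x$ of modulus one shows that $\sum_x|\omega(\beta(p_x,p_x))|\le\|\omega\|\|\beta\|$ for every normal $\omega$. This proves convergence and the norm bound.

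By (1), and (3) with $\lambda=1$, there are $\omega_n\in S_n$ and finitely supported $u_n$ with $\|u_n\|_\infty\le1$ such that
$$\rho_n(c)<|\omega_n(\beta(u_n,u_n))|+1/n.$$
If $\beta$ is $A$-valued, then $\omega_n(\beta(f,g))\to0$ for all $f,g$, by (1). Phillips' lemma in the first variable gives $\omega_n(\beta(u_n,g))\to0$ for every $g$. Applying it again, to the functionals $\omega_n(\beta(u_n,\cdot))$, gives $\omega_n(\beta(u_n,u_n))\to0$. Hence $\rho_n(c)\to0$. ∎

Define $P:C^m\to C^m$ and, for $0\le i\le m$, maps $h_i:C^{m+1}\to C^m$ by
$$(P\psi)(a_1,\dots,a_m)=\sum_{x_0}\cdots\sum_{x_m}p_{x_0}\psi(p_{x_0}a_1p_{x_1},\dots,p_{x_{m-1}}a_mp_{x_m})p_{x_m},$$
$$(h_i\phi)(a_1,\dots,a_m)=\sum_{x_0}\cdots\sum_{x_i}p_{x_0}\phi(p_{x_0}a_1p_{x_1},\dots,p_{x_{i-1}}a_ip_{x_i},\,p_{x_i},\,a_{i+1},\dots,a_m).$$
Put $h=\sum_{i=0}^m(-1)^ih_i$.

Each $p_{x_j}$ occurs exactly twice in each summand. Replace these occurrences by independent variables in $\ell^\infty(X)$, and apply Lemma 3 to one pair at a time, innermost sum first. This shows that the iterated weak\* sums exist and that $P$ and $h_i$ are contractions. It also shows:

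**(a)** *If $\phi$ is $A$-valued, then so is $h\phi$.*

If $a_j\in V_{n_j}$ for each $j$, then a summand of $(P\psi)(a_1,\dots,a_m)$ vanishes unless $\operatorname{dist}(x_0,x_m)\le n_1+\dots+n_m$. So the sum lies in $V_{n_1+\dots+n_m}$. By norm continuity:

**(b)** *$P\psi$ is $A$-valued for every $\psi\in C^m$.*

**Lemma 4.** *For $m\ge1$ and $\psi\in C^m$, we have $\psi-P\psi=h\partial\psi+\partial h\psi$.*

*Proof.* Consider algebraic tensors $w=a_0\otimes\cdots\otimes a_{m+1}$, where $a_0$ is a finitely supported matrix and all $a_j$ have finite propagation. Write
$$\psi[w]=a_0\psi(a_1,\dots,a_m)a_{m+1},$$
and extend linearly in $w$. Let $b_j$ multiply the tensor factors in positions $j$ and $j+1$, and put $b=\sum_j(-1)^jb_j$. Then $(\partial\psi)[\,\cdot\,]=\psi[b\,\cdot\,]$.

Let $a\circ a'$ stand for $\sum_xap_x\otimes p_xa'$, with a separate summation index for each symbol $\circ$. For $0\le i\le m+1$, let $w_i$ be $w$ with its first $i$ tensor signs replaced by $\circ$. For $0\le i\le m$, put
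$$s_iw=a_0\circ\cdots\circ a_i\circ1\otimes a_{i+1}\otimes\cdots\otimes a_{m+1},\qquad s=\sum_i(-1)^is_i.$$
All these sums are finite, because $a_0$ is finitely supported and balls are finite. By definition,
$$(h\phi)[w]=\phi[sw],\qquad(P\psi)[w]=\psi[w_{m+1}].$$
Since $\sum_xp_x^2=1$, multiplying across a symbol $\circ$ simply deletes it. Therefore
$$b_js_iw=\begin{cases}s_{i-1}b_jw,&j<i,\\ w_i,&j=i,\\ w_{i+1},&j=i+1,\\ s_ib_{j-1}w,&j>i+1.\end{cases}$$
In $bsw+sbw$, the terms from the first and last cases cancel $sbw$. What remains is
$$bsw+sbw=\sum_{i=0}^m(w_i-w_{i+1})=w-w_{m+1}.$$
Apply $\psi[\,\cdot\,]$ with $a_{m+1}=1$ and $a_0=p_y$, for arbitrary $y\in X$. This proves the identity on finite propagation arguments, and norm continuity extends it to $A^m$. ∎

*Proof of Theorem 2.* The case $k=1$ is Theorem 1. Let $m\ge1$, and let $\phi\in C^{m+1}$ be $A$-valued with $\partial\phi=0$. Following the classical construction of Step 1, define $\psi\in C^m$ by
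$$\psi(a_1,\dots,a_m)\xi=(-1)^{m+1}\phi(a_1,\dots,a_m,\theta_\xi)e.$$
Expanding $(\partial\phi)(a_1,\dots,a_{m+1},\theta_\xi)e=0$, and using $a\theta_\xi=\theta_{a\xi}$ and $\theta_\xi e=\xi$, gives $\partial\psi=\phi$. Applying $\partial$ to Lemma 4 now yields
$$\phi=\partial(P\psi+h\phi).$$
The cochain $P\psi+h\phi$ is $A$-valued by (a) and (b). ∎
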